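# An explicit symmetric matrix with no truncated Toeplitz model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 6$, including $n=\infty$, we exhibit an irreducible $n\times n$ complex symmetric matrix that is not unitarily equivalent to a direct sum of truncated Toeplitz operators. The proof is about a page of linear algebra, starting from the definition. The best previous result, due to O'Loughlin, was non-constructive and covered finite $n\ge 10$. A separate short argument shows that almost every symmetric matrix is a counterexample when $n\ge 8$, and recovers O'Loughlin's dimension inequality.

## 1. Introduction

Let $u$ be an inner function, let $K_u=H^2\ominus uH^2$, and let $\varphi\in L^\infty(\mathbb T)$. The *truncated Toeplitz operator* (TTO) $A_\varphi$ on $K_u$ is defined by
$$
\langle A_\varphi f,g\rangle=\int_{\mathbb T}\varphi f\bar g\,dm\qquad(f,g\in K_u),
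$$
where $m$ is normalized Lebesgue measure. An operator is *irreducible* if the only orthogonal projections commuting with it are $0$ and $I$.

**Previous results.** Every TTO is complex symmetric [7]. Garcia, Poore and Ross asked whether every complex symmetric matrix is unitarily equivalent to a direct sum of TTOs, and proved that this holds in sizes $n\le3$ ([2]; see also [3, Question 4]).

O'Loughlin [6, Theorem 4.3 and Corollary 4.4] proved that the answer is negative for every $n\ge10$, with irreducible counterexamples. His is the only earlier proof I know. It combines:

- the Clark-basis description of TTOs from [1];
- a reduction of unitary equivalence to real orthogonal equivalence;
- a dimension estimate for skew-symmetric matrices of rank two;
- the Tarski–Seidenberg theorem and semialgebraic dimension theory.

It does not exhibit a counterexample.

**The example.** Let $6\le n\le\infty$, and let $e_1,e_2,\dots$ be the standard basis of $\mathbb C^n$ (of $\ell^2$ if $n=\infty$). Put
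$$
M_n=X+iY,\qquad X=\operatorname{diag}\bigl(1,1,2,2,3,3,\tfrac17,\tfrac18,\dots\bigr),
$$
where the list is cut off after $n$ entries and $Y$ is the adjacency matrix of this graph:

```
                4     2
                |     |
   (loop) 1 --- 3 --- 5 --- 6 --- 7 --- ... --- n
```

Explicitly, with $e_{n+1}=0$ when $n$ is finite,
$$
\begin{aligned}
Ye_1&=e_1+e_3, & Ye_2&=e_5,\\
Ye_3&=e_1+e_4+e_5, & Ye_4&=e_3,\\
Ye_5&=e_2+e_3+e_6,\qquad & Ye_k&=e_{k-1}+e_{k+1}\quad(k\ge6).
\end{aligned}
$$
Both $X$ and $Y$ are bounded, real and symmetric. Hence $M_n^T=M_n$, and $X,Y$ are the real and imaginary parts of the operator $M_n$.

**Theorem 1.** *For $6\le n\le\infty$, the symmetric matrix $M_n$ is irreducible and is not unitarily equivalent to a TTO. Consequently it is not unitarily equivalent to a direct sum of TTOs.*

**What is new.** Theorem 1 contains O'Loughlin's negative answer. It makes the counterexamples explicit and adds the sizes $6,7,8,9$ and $\infty$. Its proof, which is all of Section 2, uses none of the four ingredients listed above. The idea is that the three two-dimensional eigenspaces of $X$ would each be a copy of the polynomials of degree at most one. Following one polynomial through the three copies gives a contradiction.

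Section 3 is not needed for Theorem 1. It recovers the other conclusion of O'Loughlin's argument, that counterexamples are generic, and extends it from $n\ge10$ to $n\ge8$. The sizes $n=4,5$ are not decided here.

## 2. Proof of Theorem 1

### Irreducibility

Let $P_\lambda$ be the orthogonal projection onto $E_\lambda=\ker(X-\lambda)$. An orthogonal projection $P$ that commutes with $M_n$ also commutes with $X$, $Y$ and every $P_\lambda$. It therefore commutes with $P_1YP_1$, which is the projection onto $\mathbb Ce_1$. Replacing $P$ by $I-P$ if necessary, we may assume $e_1\in\operatorname{ran}P$.

The neighbours of any one vertex lie in different eigenspaces of $X$. So if $e_j\in\operatorname{ran}P$ and $k$ is a neighbour of $j$, then $e_k=P_\lambda Ye_j\in\operatorname{ran}P$ for a suitable $\lambda$. The graph is connected, so $P=I$.

### Double eigenvalues of a TTO

Let $D=\{f\in K_u: zf\in K_u\}$. From the definition of $K_u$,
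$$
D=\{f\in K_u:\langle zf,u\rangle=0\},\qquad zD=\{g\in K_u:g(0)=0\}.
$$
Thus $D$ and $zD$ have codimension at most one in $K_u$. Since $|z|=1$ on $\mathbb T$, every TTO $A$ has Sarason's *shift invariance* property [7]:
$$
\langle A(zf),zg\rangle=\langle Af,g\rangle\qquad(f,g\in D).\tag{1}
$$

The following lemma is a small case of the familiar structure of Toeplitz kernels (compare [4, 5]). We prove it directly.

**Lemma 2.** *Every two-dimensional eigenspace $E$ of a self-adjoint TTO $A$ has a basis of the form $f,zf$.*

*Proof.* Subtracting a constant from the symbol, assume $E=\ker A$. It suffices to find $f\neq0$ with $f,zf\in E$.

Suppose $E\not\subset zD$, so that $E+zD=K_u$. Take any nonzero $f\in E\cap D$. Then $A(zf)$ is orthogonal to $zD$ by (1), and to $E$ by self-adjointness. Hence $A(zf)=0$.

Otherwise $E=zF$ for a two-dimensional subspace $F\subset D$. By (1), $A$ maps $F$ into $K_u\ominus D$, which has dimension at most one. Hence $Af=0$ for some nonzero $f\in F$, and also $zf\in E$. ∎

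### The contradiction

Suppose $M_n$ is unitarily equivalent to a TTO $A_\varphi$, and identify the two operators. Then $X=A_{\operatorname{Re}\varphi}$ and $Y=A_{\operatorname{Im}\varphi}$. By Lemma 2 there are nonzero functions $f_1,f_2,f_3$ with
$$
E_j=\operatorname{span}\{e_{2j-1},e_{2j}\}=\{pf_j:\deg p\le1\}\qquad(j=1,2,3).
$$

For $p=a+bz$ put $p^*=\bar b+\bar az$, so that $p^*=z\bar p$ on $\mathbb T$. Any two such polynomials satisfy $p\bar q=q^*\overline{p^*}$ on $\mathbb T$. The definition of a TTO therefore gives
$$
\langle Y(pf_j),qf_k\rangle=\langle Y(q^*f_j),p^*f_k\rangle .\tag{2}
$$
Letting $q$ vary and using $Y=Y^*$, we obtain
$$
Y(pf_j)\perp E_k\quad\Longrightarrow\quad Y(p^*f_k)\perp E_j.\tag{3}
$$

Now write $e_2=pf_1$ and apply (3) four times.

1. We have $Ye_2=e_5\perp E_1$, so $Y(p^*f_1)\perp E_1$. The $e_1$-coefficient of $Y(\alpha e_1+\beta e_2)$ is $\alpha$, so $p^*f_1\in\mathbb Ce_2$. Thus $p^*$ is a nonzero multiple of $p$, and for this $p$ we may drop the star in (3).

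2. We have $Ye_2=e_5\perp E_2$, so $Y(pf_2)\perp E_1$. The $e_1$-coefficient of $Y(\alpha e_3+\beta e_4)$ is $\alpha$, so $pf_2\in\mathbb Ce_4$.

3. We have $Ye_4=e_3\perp E_3$, so $Y(pf_3)\perp E_2$. The $e_3$-coefficient of $Y(\alpha e_5+\beta e_6)$ is $\alpha$, so $pf_3\in\mathbb Ce_6$.

4. We have $Ye_6=e_5+e_7\perp E_1$, so $Y(pf_1)\perp E_3$.

But $Y(pf_1)=Ye_2=e_5$ is a nonzero vector of $E_3$. This contradiction shows that $M_n$ is not unitarily equivalent to a TTO. A direct sum with two nonzero-dimensional summands is reducible, so Theorem 1 follows. ∎

**Remark (unbounded symbols).** Theorem 1 also holds if one admits all bounded TTOs with symbols in $L^2$. By [7, Theorem 4.1], such an operator satisfies
$$
A-A_zAA_z^*=\psi\otimes k_0+k_0\otimes\chi
$$
for some $\psi,\chi\in K_u$, where $k_0$ is the reproducing kernel at $0$. Since $k_0\perp zD$, this gives (1). Expanding both sides of (2) shows that (2) follows from (1). The rest of the proof is unchanged.

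## 3. Counterexamples are generic

From now on $n$ is finite. Let $\mathcal S_n\cong\mathbb R^{n(n+1)}$ be the space of complex symmetric $n\times n$ matrices. Call a subset *thin* if some nonzero polynomial in these real coordinates vanishes on it. Thin sets are nowhere dense and have measure zero. A finite union of thin sets is thin.

O'Loughlin states his dimension inequality for the following set $\mathcal U_n$, which he denotes $\mathcal U(\mathcal C)$. It consists of the matrices in $\mathcal S_n$ unitarily equivalent to some $M\in\mathcal S_n$ such that
$$
\operatorname{rank}(\Delta M-M\Delta)\le2
$$
for a diagonal unitary $\Delta$ with distinct diagonal entries.

**Theorem 3.** *The following subsets of $\mathcal S_n$ are thin:*

*(a) for $n\ge6$, the reducible matrices;*

*(b) for $n\ge8$, the matrices unitarily equivalent to a direct sum of TTOs;*

*(c) for $n\ge10$, the set $\mathcal U_n$.*

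The idea of counting parameters, and the count $7n-6$ in part (c), come from [6]. We apply the count to traces of words, the classical unitary invariants. This avoids any analysis of unitary orbits.

Put $N=n(n+3)/2$. For an operator $M=X+iY$ on an $n$-dimensional Hilbert space, with $X,Y$ now arbitrary self-adjoint operators, let $\Phi(M)\in\mathbb R^N$ be the list
$$
\operatorname{tr}X^j\quad(1\le j\le n),\qquad
\operatorname{tr}(X^jYX^kY)\quad(0\le j\le k<n).
$$
Unitarily equivalent operators have the same list.

**Lemma 4.** *Let $\mathcal F\subset\mathcal S_n$. If $\Phi(\mathcal F)$ lies in the image of a rational map of fewer than $N$ real variables, then $\mathcal F$ is thin.*

*Proof.* Any $N$ rational functions of fewer than $N$ variables are algebraically dependent. So $Q\circ\Phi$ vanishes on $\mathcal F$ for some nonzero polynomial $Q$. To see that the polynomial $Q\circ\Phi$ is nonzero on $\mathcal S_n$, it suffices to show that $\Phi(\mathcal S_n)$ has an interior point.

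Take $X=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with distinct real $\lambda_r$. Take $Y=(\sqrt{Z_{rs}})$, where $Z$ is real symmetric with positive entries. Let $V=(\lambda_r^{\,j})_{0\le j<n,\,1\le r\le n}$, an invertible Vandermonde matrix. Then $\Phi(X+iY)$ consists of the first $n$ power sums of the $\lambda_r$ and the upper triangle of $VZV^T$.

The Jacobian in the $N$ variables $(\lambda,Z)$ is block triangular. One diagonal block has determinant $n!\det V\neq0$. The other is the invertible linear map $Z\mapsto VZV^T$. The inverse function theorem finishes the proof. ∎

*Proof of Theorem 3.* (a) A matrix $M$ is reducible exactly when some nonscalar matrix commutes with both $M$ and $M^*$. Equivalently, all minors of order $n^2-1$ of the linear map
$$
W\mapsto(WM-MW,\;WM^*-M^*W)
$$
vanish. These minors are polynomials on $\mathcal S_n$, and one of them is nonzero at the irreducible matrix $M_n$.

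(b) By (a), it suffices to treat matrices unitarily equivalent to a single TTO $A$. If $\dim K_u=n$, then $u$ is a Blaschke product with $n$ zeros $a_1,\dots,a_n$, and
$$
K_u=\{p/q:\deg p<n\},\qquad q=\prod_{r=1}^n(1-\bar a_rz)
$$
(see [3]). Use the basis $b_j=c\,\omega^jz^j/q$, $0\le j<n$, where $c>0$ and $|\omega|=1$. By (1), the matrices
$$
G_{jk}=\langle b_k,b_j\rangle,\qquad T_{jk}=\langle Ab_k,b_j\rangle
$$
are Toeplitz. Choose $c$ and $\omega$ so that $G_{00}=1$ and $G_{01}$ is real. Then the Hermitian matrix $G$ has $2n-3$ real parameters, and $T$ has $4n-2$.

In this basis $A$ and $A^*$ have matrices $G^{-1}T$ and $G^{-1}T^*$. Thus $\Phi(A)$ is a fixed rational function of $6n-5$ real parameters. Since $6n-5<N$ for $n\ge8$, Lemma 4 applies.

(c) Let $M$ and $\Delta=\operatorname{diag}(\zeta_j)$ be as in the definition of $\mathcal U_n$. After multiplying $\Delta$ by a unimodular constant, we may write $\zeta_j=(t_j+i)/(t_j-i)$ with $t_j$ real. The matrix $C=\Delta M-M\Delta$ is skew-symmetric of rank at most two, so $C=xy^T-yx^T$ for some $x,y\in\mathbb C^n$.

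We may assume $x_1=1$ and $x_2=y_1=0$. If $C=0$, take $x=e_1$ and $y=0$. Otherwise permute the coordinates so that $C_{12}\ne0$, which does not change $\Phi(M)$. Then multiply the $n\times2$ matrix $(x\ y)$ on the right by a suitable element of $SL_2(\mathbb C)$, which does not change $C$.

For $j\ne k$ we have
$$
M_{jk}=\frac{x_jy_k-y_jx_k}{\zeta_j-\zeta_k}.
$$
So $\Phi(M)$ is a rational function of the $t_j$ and of the real and imaginary parts of the $n$ diagonal entries of $M$ and the $2n-3$ free entries of $x,y$. This makes $7n-6$ real parameters. Since $7n-6<N$ for $n\ge10$, Lemma 4 applies. ∎

Theorem 3 gives the dimension inequality of [6] in its original wording. Semialgebraic geometry enters only in this translation.

**Corollary 5** ([6, Theorem 4.3]). *For $n\ge10$, the set $\mathcal U_n$ and the set $\mathcal I_n$ of irreducible matrices in $\mathcal S_n$ are semialgebraic, and*
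$$
\dim_{\mathbb R}\mathcal U_n<n(n+1)=\dim_{\mathbb R}\mathcal I_n .
$$

*Proof.* The proof of (a) describes $\mathcal I_n$ as the complement of a proper real algebraic set. It is therefore semialgebraic, open and nonempty, and so has full dimension. The set $\mathcal U_n$ is a projection of a set defined by polynomial equations and inequalities, so it is semialgebraic by the Tarski–Seidenberg theorem. By (c) it has empty interior, and hence smaller dimension. ∎
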